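# A Planck-area bound on localized quanta and a boost-invariant uncertainty relation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The usual argument for a minimal length equates a Compton wavelength, computed without gravity, to a Schwarzschild radius. We replace it by two theorems for scalar fields coupled to the full Einstein equations. First, in spherical symmetry, a net number $N_0$ of quanta cannot be confined to a sphere of area less than $\frac54N_0L_P^2$ unless the causal diamond of that sphere contains a horizon or fails to be regular. This holds on every time slice, for every nonnegative potential and any number of species. Second, with no symmetry at all, the quanta crossing a light cone obey a Lorentz-invariant uncertainty relation with optimal constants. It identifies a length that no change of observer can contract, and bounds that length below unless the cone reconverges on average.

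## Introduction

A smallest length seems hard to reconcile with the Lorentz contraction. Aurilia and Spallucci [1] proposed that black holes remove the conflict. From the crossing of the Compton and Schwarzschild lengths they read off a relation

$$\Delta x\gtrsim \hbar/\Delta p+G\,\Delta p ,$$

familiar from thought experiments [2], and argued that contraction ends at the Planck length $L_P=\sqrt{\hbar G}$. (We set $c=1$.) Their argument is dimensional, and it uses the flat-space Compton length where spacetime is far from flat.

Other treatments assume a collapse criterion such as the hoop conjecture [3], or linearize the Einstein equations [4]. The closest rigorous result that we know is due to Doplicher, Morsella and Pinamonti [5]. They use the Raychaudhuri equation to show that a sufficiently localized scalar excitation makes a light cone reconverge. They assume spherical symmetry, evaluate the state on the unperturbed metric, and require half of the squared gradient of the wave to lie in a prescribed outer shell. They leave the nonspherical case open. Moreover, what they bound is an affine distance along the cone.

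The true area of the localization region is harder to bound, because curved space can hold much more than its boundary suggests. There are horizon-free initial data, called monsters, with arbitrarily large entropy at fixed area [6]. Schneider [7] has shown that scalar charge per unit area is likewise unbounded on a single null hypersurface of nonnegative expansion. A bound on area must therefore use the evolution. Bousso and Shahbazi-Moghaddam [8] derive singularities from an excess of entropy, but they assume the covariant entropy bound. Christodoulou's collapse criterion [9] concerns the mass of a real massless field. Size–charge inequalities [10] rely on Coulomb energy and say nothing about a global charge.

*We prove a bound on the true area in spherical symmetry (Theorem 1), and a sharp bound on the affine size without symmetry or shell hypothesis (Theorem 2).*

The probe is a smooth field $\phi$ with values in $\mathbb R^d$ and stress tensor

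$$T_{\mu\nu}=\langle\nabla_\mu\phi,\nabla_\nu\phi\rangle-g_{\mu\nu}\left(\tfrac12\langle\nabla^\alpha\phi,\nabla_\alpha\phi\rangle+V(\phi)\right).$$

When we speak of charge, $J$ is an orthogonal matrix with $J^2=-1$, and $V$ is invariant under $e^{tJ}$. The current $\langle J\phi,\nabla\phi\rangle$ is then conserved. If $Q$ is its flux, then

$$N_0=|Q|/\hbar$$

is the net number of quanta: the absolute difference between the numbers of particles and antiparticles.

We regard $\phi$ as the mean field of a coherent state, neglecting vacuum polarization and metric fluctuations. The theorems are exact within this model. Applying them to a single quantum is a semiclassical extrapolation.

## A dynamical argument for a minimal area

Consider a spherically symmetric solution $(g,\phi)$ of the Einstein–scalar equations with $V\ge0$. Set $G=1$ until Theorem 1, and write

$$g=h+r^2d\Omega^2,\qquad f=h(\nabla r,\nabla r)=1-\frac{2m}{r}.$$

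Choose null coordinates $(u,v)$ for the two-dimensional metric $h$, with a regular centre at $u=v$.

Let $S=(u_0,v_0)$ be a sphere on which $\phi=0$, as happens when the probe is confined inside $S$ at one instant. Let $R$ be its areal radius, $A=4\pi R^2$ and $M=m(S)$. If the exterior is vacuum, $M$ is the total mass. The charge $Q$ is the same on all hypersurfaces spanning $S$, so none of these quantities depends on a choice of frame.

The causal diamond of $S$ is the closed triangle $u_0\le u\le v\le v_0$. We call it *regular and untrapped* if the solution is smooth on a neighbourhood of it, $r>0$ away from the centre, and $f>0$ throughout. We assume this for the rest of the section. Then $\partial_ur<0<\partial_vr$, because this holds near the centre and neither derivative can vanish.

For a radial orthonormal frame $(e_0,e_1)$ put $\varepsilon=T(e_0,e_0)$ and $p_r=T(e_1,e_1)$, and let $p_t$ be the tangential pressure. In every such frame

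$$\varepsilon=\tfrac12|e_0\phi|^2+\tfrac12|e_1\phi|^2+V,\qquad p_r-p_t=|e_1\phi|^2\ge0. \tag{1}$$

Let $\tau=p_r-\varepsilon$, and let $K$ be half the scalar curvature of $h$. With derivatives taken in $h$, the Einstein equations are

$$\nabla_a\nabla_br=\frac m{r^2}h_{ab}-4\pi r\,(T_{ab}-\tau h_{ab}),\qquad K=\frac{\Box r}{r}-8\pi p_t. \tag{2}$$

In particular,

$$r\,\Box r=1-f+4\pi r^2\tau,\qquad r\,\nabla^2r(e_1,e_1)=\tfrac12(1-f)-4\pi r^2\varepsilon. \tag{3}$$

A monster stores its matter in a long throat. We first show that no such throat fits in the diamond. The argument is of Bonnet–Myers type, in the spirit of the second-variation method of Schoen and Yau [11]. We apply it to the metric $h/r^2$ with the roles of space and time exchanged.

**Lemma 1.** *Every radial spacelike curve in the diamond that runs from radius $r_1>0$ to radius $r_2>r_1$ satisfies*

$$\int\frac{dl}{r}\le\pi+2\ln\frac{r_2}{r_1}, \tag{4}$$

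*where $dl$ is proper length.*

*Proof.* The left side is the length of the curve in $\hat h=h/r^2$. Its ends are opposite corners of a closed coordinate rectangle that lies in the diamond and avoids the centre. A slightly larger open rectangle, with metric $-\hat h$, is conformal to the Minkowski plane and hence globally hyperbolic. Our curve is timelike for $-\hat h$.

Two chronologically related points of a globally hyperbolic spacetime are joined by a timelike geodesic of maximal length, and no interior point of that geodesic is conjugate to its initial point [12]. Here the geodesic stays in the closed rectangle. It suffices to bound its length $\sigma_*$.

Let a dot denote differentiation along it with respect to $\hat h$-arclength $\sigma$. Let $e_1$ be its $h$-unit tangent, and put

$$x=e_1(r)=\dot r/r>0.$$

The conformal transformation law for curvature, with (2) and (3), gives

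$$\hat K=r^2(K+\Box\ln r)=2-3f-8\pi r^2\varepsilon+8\pi r^2(p_r-p_t).$$

The Hessian of $\ln r$ in $\hat h$ is $r^{-1}\nabla^2r+r^{-2}(dr\otimes dr-fh)$. Evaluating it on the geodesic tangent $re_1$ and using (3),

$$2\dot x=1-3f+2x^2-8\pi r^2\varepsilon .$$

Both $f$ and $\varepsilon$ cancel on subtraction. By (1),

$$\hat K=1+2\dot x-2x^2+8\pi r^2(p_r-p_t)\ \ge\ 1+2\dot x-2x^2. \tag{5}$$

The solution of the Jacobi equation $\ddot\eta+\hat K\eta=0$ with $\eta(0)=0$ and $\dot\eta(0)=1$ is positive on $(0,\sigma_*)$. Put $b=\dot\eta/\eta+2x$. Then

$$\dot b=-\hat K-(b-2x)^2+2\dot x\le-(1+b^2)+4bx-2x^2\le(2x-1)(1+b^2),$$

where the last step uses $x>0$ and $2b\le1+b^2$. Thus $\arctan b$ has derivative at most $2x-1$. It cannot fall by more than $\pi$, and $\int x\,d\sigma=\ln(r_2/r_1)$. Hence $\sigma_*\le\pi+2\ln(r_2/r_1)$. ∎

Since the charge is conserved, we may count it on a convenient slice. Follow $-\nabla r$ from $S$. Along this curve $u$ increases and $v$ decreases, so it remains in the diamond and tends to a limit point. As $\nabla r\neq0$, that point is on the centre.

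Call the resulting slice $\Sigma$. Let $l$ be proper distance from the centre along $\Sigma$. Its proper radius and proper energy are

$$D=\int_\Sigma dl,\qquad E=\int_\Sigma4\pi r^2\varepsilon\,dl .$$

**Lemma 2.** *These quantities satisfy*

$$D\le(\pi+2)R,\qquad E\le\tfrac12(\pi+3)R,\qquad E\le(\pi+6)M .$$

*Proof.* By Lemma 1,

$$D=\int_0^Rd\lambda\int_{\Sigma\cap\{r>\lambda\}}\frac{dl}r\le\int_0^R\Big(\pi+2\ln\frac R\lambda\Big)d\lambda=(\pi+2)R .$$

On $\Sigma$ we have $x=dr/dl=\sqrt f$, and therefore $dx/dl=\nabla^2r(e_1,e_1)$. Equation (3) becomes

$$4\pi r^2\varepsilon=\tfrac12(1-x^2)-r\frac{dx}{dl}=\tfrac12(1-x)^2+\frac d{dl}\big[r(1-x)\big].$$

The first equality says that $dm/dr=4\pi r^2\varepsilon\ge0$. Hence $0\le m\le M$ and $0<x\le1$. Integrating, as in [13],

$$E=R\,\big(1-x(S)\big)+\tfrac12\int_\Sigma(1-x)^2\,dl. \tag{6}$$

Since $(1-x)^2\le1-x$ and $\int x\,dl=R$, we get $E\le R+\frac12(D-R)\le\frac12(\pi+3)R$.

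For the last bound use $1-x\le1-x^2\le\min(1,2M/r)$. The first term of (6) is at most $2M$. For $0<\lambda<2M$, the function $\min(r,4M^2/r)$ exceeds $\lambda$ exactly when $\lambda<r<4M^2/\lambda$. Lemma 1 then gives

$$\int_\Sigma(1-x)^2dl\le\int_\Sigma\min\Big(r,\frac{4M^2}r\Big)\frac{dl}r\le\int_0^{2M}\Big(\pi+4\ln\frac{2M}\lambda\Big)d\lambda=2(\pi+4)M.$$

Substitution in (6) completes the proof. ∎

We now restore $G$.

**Theorem 1.** *In a spherically symmetric Einstein–scalar solution with $V\ge0$, let $\phi$ vanish on a sphere whose causal diamond is regular and untrapped. The net number of quanta inside the sphere obeys*

$$N_0\le\frac{(\pi+2)(\pi+3)}{4\pi^2}\,\frac A{L_P^2}<\frac45\,\frac A{L_P^2},\qquad N_0\hbar\le30\,MR. \tag{7}$$

*If $N_0>0$, then $M>0$ and*

$$R>\frac{N_0\hbar}{60M}+GM. \tag{8}$$

*Proof.* Since $\phi$ vanishes at $l=D$, the one-dimensional Poincaré inequality gives, for $0<t<D$,

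$$\int_t^D|\phi|^2dl\le\frac{4D^2}{\pi^2}\int_t^D|e_1\phi|^2dl .$$

Integrate against the positive measure $d\big(4\pi r(t)^2\big)$. In the norm of $L^2(4\pi r^2dl)$, the result is $\|\phi\|\le(2D/\pi)\|e_1\phi\|$. By (1),

$$|Q|\le\|\phi\|\,\|e_0\phi\|\le\frac{2D}\pi\|e_1\phi\|\,\|e_0\phi\|\le\frac{2DE}\pi .$$

Lemma 2 now yields

$$|Q|\le\frac{(\pi+2)(\pi+3)}{\pi}\,\frac{R^2}{G},\qquad |Q|\le\frac{2(\pi+2)(\pi+6)}{\pi}\,MR,$$

which imply (7). Averaging $R\ge N_0\hbar/(30M)$ with $R>2GM$ gives (8). ∎

*A probe that violates (7) must therefore produce a trapped or marginally trapped sphere, or a breakdown of the solution, to its past or future within its own causal diamond.* This is so even if the slice on which it was prepared shows no horizon.

We do not claim that the numerical constants in (7) are optimal, but the scaling is. Take $V=0$ and time-symmetric geometric data with $\phi=\chi w$ and $e_0\phi=\chi Jw$, where $w$ is a unit vector and $\chi$ is a small radial bump supported inside $S$. These data have $Q\ne0$, and their diamond is regular and untrapped by Cauchy stability. The rescaling $g\mapsto\lambda^2g$ maps solutions to solutions and multiplies each of $Q$, $A$ and $MR$ by $\lambda^2$.

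## Lorentz boosts and the end point of contraction

A general probe is spherical in no frame, so we now drop all symmetry.

Choose an event $o$ and an observer there. Label the future light rays from $o$ by their direction $\omega$ on the unit sphere. Give each the affine parameter $s$ whose tangent $k$ has unit frequency for this observer. A prime denotes $\partial_s$.

Let $S$ be a cut $s=L(\omega)$ of the cone, with $L$ smooth and positive. Write the area element of the cone as $\rho^2d\omega$, so that $\rho(0)=0$ and $\rho'(0)=1$. Let $\theta(\omega)$ be the expansion $2\rho'/\rho$ on $S$. We make three assumptions:

1. There is no conjugate point up to $S$, that is, $\rho>0$ for $0<s\le L$.
2. The probe is enclosed by the cut, in the sense that $\phi=0$ on $S$.
3. On the cone, $\mathrm{Ric}(k,k)\ge8\pi G|\phi'|^2$.

The third follows from the Einstein equations for any potential, with any further matter that obeys the null energy condition. Gravitational waves are unrestricted. Since shear only adds to the focusing, the Raychaudhuri equation gives

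$$\mu:=-\rho''\ge\kappa\rho\,|\phi'|^2,\qquad\kappa=4\pi G. \tag{9}$$

The canonical field on the cone is $\psi=\rho\phi$, where $\rho$ belongs to the actual metric. Extend $\psi$ by zero outside $[0,L]$, and let $\hat\psi(\xi)=\int e^{-i\xi s}\psi\,ds$. In light-cone quantization, with positive frequency defined by $s$ [14], the number of quanta, the momentum and the charge per unit solid angle are

$$n=\frac1\hbar\int_{\mathbb R}|\xi|\,|\hat\psi|^2\frac{d\xi}{2\pi},\qquad p=\int_0^L|\psi'|^2ds,\qquad q=\int_0^L\langle J\psi,\psi'\rangle\,ds .$$

Put $N=\int n\,d\omega$ and $Q=\int q\,d\omega$. The total number $N$ counts neutral quanta as well, and $N\ge N_0$ by Plancherel's theorem. Define

$$\ell^2=\frac1{4\pi}\int L^2d\omega,\qquad P=\frac1\ell\int Lp\,d\omega,\qquad\Theta=\frac1{4\pi\ell^2}\int L^2\,\frac{L\theta}2\,d\omega .$$

In flat spacetime $\ell$ is the areal radius of $S$ and $\Theta=1$. The condition $\Theta\ge0$ says that the cone still expands on average. In spherical symmetry it says exactly that $S$ is not outer trapped.

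*The quantities $N$, $Q$, $\ell$, $P$ and $\Theta$ are the same for every observer at $o$.* Indeed, a boost with Doppler factor $a(\omega)$ multiplies $s$, $L$, $\rho$ and $\psi$ by $a$, while aberration multiplies $d\omega$ by $a^{-2}$. Consequently $n$ and $q$ are multiplied by $a^2$, $p$ by $a$, and $\theta$ by $a^{-1}$. Each of the five integrals is unchanged.

The Compton branch of the uncertainty relation comes from two inequalities on an interval:

$$\nu\,\hbar n\le Lp,\qquad 2\pi|q|\le Lp. \tag{10}$$

Here $\nu$ is defined as the best constant in the first inequality over $\psi\in H_0^1(0,L)$. By scaling it does not depend on $L$, and $\nu\ge\pi$ because

$$\hbar n\le\|\psi\|_2\|\psi'\|_2\le Lp/\pi .$$

Its numerical value is about $4.012$.¹ The second inequality follows by expanding $\psi$ in a Fourier series of period $L$. It is an equality for $\psi=(e^{2\pi Js/L}-1)w$.

The Schwarzschild branch comes from the next lemma. Focusing has long been related to energy times width for weak fields [16], and it is used in [5, 7] to constrain spherical scalar data. The estimate here holds at any field strength and for either sign of the expansion.

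**Lemma 3.** *On every ray,*

$$4\pi G\,p\le L\Big(1-\frac{L\theta}2\Big). \tag{11}$$

*Proof.* Write $\rho_L=\rho(L)$. By (9), $\rho$ is concave, so $s\rho_L/L\le\rho(s)\le s$. Integration by parts gives

$$W:=\int_0^Ls\mu\,ds=\rho_L-L\rho'(L),\qquad\int_0^L(L-s)\mu\,ds=L-\rho_L .$$

We have the identity

$$|\psi'|^2=\rho^2|\phi'|^2+\rho\mu|\phi|^2+(\rho\rho'|\phi|^2)'. \tag{12}$$

The last term integrates to zero because $\rho(0)=0$ and $\phi(L)=0$. For the first term, (9) gives

$$\kappa\int_0^L\rho^2|\phi'|^2ds\le\int_0^L\rho\mu\,ds\le W .$$

For the second, use $\phi(L)=0$ and the Cauchy–Schwarz inequality:

$$\kappa|\phi(s)|^2\le\int_s^L\kappa t\rho|\phi'|^2dt\int_s^L\frac{dt}{t\rho}\le W\,\frac L{\rho_L}\int_s^L\frac{dt}{t^2}=\frac{W(L-s)}{s\rho_L}.$$

Since $\rho\le s$, it follows that

$$\kappa\int_0^L\rho\mu|\phi|^2ds\le\frac{W}{\rho_L}\int_0^L(L-s)\mu\,ds=\frac{W(L-\rho_L)}{\rho_L}.$$

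Adding the two estimates gives $\kappa p\le WL/\rho_L$, which is (11). ∎

**Theorem 2.** *Under assumptions 1–3,*

$$\frac{\hbar\,\max(\nu N,\,2\pi N_0)}{\ell}\ \le\ P\ \le\ \frac{(1-\Theta)\,\ell}{G}, \tag{13}$$

*and hence*

$$\max(\nu N,\,2\pi N_0)\,L_P^2\le(1-\Theta)\,\ell^2. \tag{14}$$

*None of the constants in (13) or (14) can be improved. If $\Theta\ge0$ and $N>0$, then*

$$\ell\ \ge\ \frac12\Big(\frac{\nu N\hbar}P+GP\Big)\ \ge\ \sqrt{\nu N}\,L_P. \tag{15}$$

*Proof.* Integrating (10) over directions gives the left side of (13). Multiplying (11) by $L$ and integrating gives the right side. Inequalities (14) and (15) follow at once.

For optimality, take $L$ constant and $\phi=\delta\,\psi_0(s)/s$, with $0\ne\psi_0\in C_c^\infty(0,L)$. Let $\rho$ solve (9) with equality. These are admissible characteristic data for the spherical massless system, flat near the vertex. As $\delta\to0$, we have $\rho=s+O(\delta^2)$ in $C^2$ and $\psi=\delta\psi_0+O(\delta^3)$ in $C^1$. Therefore

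$$W=\kappa\delta^2\int_0^Ls^2|(\psi_0/s)'|^2ds+O(\delta^4)=\kappa\delta^2\int_0^L|\psi_0'|^2ds+O(\delta^4).$$

The ratio of the two sides of (11) thus tends to one, for every $\psi_0$. By density, $\psi_0$ can also be chosen as close as we wish to saturating either inequality in (10). ∎

The optimality in Theorem 2 does not extend to the last constant in (15), but an example shows that little is lost there. Take $L$ constant, $|w|=1$, and

$$\phi=\frac{(e^{2\pi Js/L}-1)w}{4\sqrt\kappa},\qquad\rho=\frac{2L}\pi\sin\frac{\pi s}{2L}.$$

Then (9) is an equality and $\Theta=0$. The charge is

$$Q=\frac{2L}{\kappa}\int_0^L\sin^2\frac{\pi s}{2L}\,\Big(1-\cos\frac{2\pi s}L\Big)ds=\frac{L^2}\kappa,$$

so $\ell^2=4\pi N_0L_P^2$.² *The infimum of $\ell$ over probes with one unit of charge and $\Theta\ge0$ therefore lies between $\sqrt{2\pi}\,L_P$ and $\sqrt{4\pi}\,L_P$.*

We can now say precisely in what sense boosts saturate. A change of observer makes $L(\omega)$ as small as we like in any chosen direction, so individual distances have no lower bound. It leaves $\ell$ unchanged, and (15) holds for all observers at once.

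One may instead boost the probe itself along every ray, replacing $\psi(s,\omega)$ by $\psi(\gamma s,\omega)$. This keeps $N$ fixed, divides $\ell$ by $\gamma$ and multiplies $P$ by $\gamma$. By (14), any solution that carries the boosted profile and satisfies assumptions 1–3 has $\Theta<0$ once

$$\gamma>\frac{\ell}{\sqrt{\nu N}\,L_P},$$

where $\ell$ is the radius before the boost.

Without symmetry, we do not claim that $\Theta<0$ alone implies a black hole. More follows if the concentration is excessive in every direction, that is, if $4\pi\nu L_P^2\,n(\omega)>L(\omega)^2$ for all $\omega$. Then (10) and (11) give $\theta<0$ on the whole cut. Suppose that the spacetime is globally hyperbolic, has a noncompact Cauchy surface and obeys the null energy condition. If all rays from $o$ were future complete, each would reach a conjugate point within a uniformly bounded affine distance. The boundary of the future of $o$ would then be compact, which Penrose's argument excludes [17]. The spacetime is therefore null geodesically incomplete.

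In summary, the minimal size anticipated in [1] holds for scalar probes with their full classical gravitational back-reaction. Without symmetry, the invariant radius of $N$ quanta is at least $\sqrt{\nu N}\,L_P\approx2\sqrt N\,L_P$ unless the enclosing light cone reconverges on average. In spherical symmetry, each net quantum needs more than one Planck area of true boundary unless a horizon or a singularity intervenes. Whether the bound on true area survives without symmetry remains open.

---

¹ The quantity $\hbar n$ is the Dirichlet integral of the harmonic extension of $\psi$ to a half-plane. Reading that extension as a stream function identifies $\nu$ with the fundamental sloshing eigenvalue for a strip aperture of unit width. The published numerical value for width two is about $2.006$ [15]. No proof here uses this value.

² One can make $\phi$ constant near the vertex without increasing $|\phi'|$. This changes $Q$ arbitrarily little and keeps $\Theta\ge0$, by Sturm comparison.

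## References

[1] A. Aurilia and E. Spallucci, *Planck's uncertainty principle and the saturation of Lorentz boosts by Planckian black holes*, arXiv preprint, September 2013.

[2] C. A. Mead, Phys. Rev. 135 (1964) B849; M. Maggiore, Phys. Lett. B 304 (1993) 65.

[3] X. Calmet, M. Graesser and S. D. H. Hsu, Phys. Rev. Lett. 93 (2004) 211101; L. Tomassini and S. Viaggiu, arXiv:1102.0894.

[4] S. Doplicher, K. Fredenhagen and J. E. Roberts, Commun. Math. Phys. 172 (1995) 187.

[5] S. Doplicher, G. Morsella and N. Pinamonti, *On quantum spacetime and the horizon problem*, arXiv:1201.2519, Theorem 2.1. See also D. Bahns, S. Doplicher, G. Morsella and G. Piacitelli, arXiv:1501.03298.

[6] R. D. Sorkin, R. M. Wald and Z. J. Zhang, Gen. Rel. Grav. 13 (1981) 1127; S. D. H. Hsu and D. Reeb, arXiv:0706.3239.

[7] B. Schneider, *Scalar charge bounds for extremal black hole formation*, arXiv:2608.23355.

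[8] R. Bousso and A. Shahbazi-Moghaddam, Phys. Rev. Lett. 128 (2022) 231301.

[9] D. Christodoulou, Comm. Pure Appl. Math. 44 (1991) 339.

[10] P. Anglada, S. Dain and O. E. Ortiz, Phys. Rev. D 93 (2016) 044055.

[11] R. Schoen and S.-T. Yau, Commun. Math. Phys. 90 (1983) 575.

[12] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge, 1973), §§4.5 and 6.7.

[13] P. Bizoń, E. Malec and N. Ó Murchadha, Phys. Rev. Lett. 61 (1988) 1147.

[14] C. Dappiaggi, N. Pinamonti and M. Porrmann, arXiv:1001.0858.

[15] P. Henrici, B. A. Troesch and L. Wuytack, Z. Angew. Math. Phys. 21 (1970) 285; J. W. Miles, Z. Angew. Math. Phys. 23 (1972) 861.

[16] R. Bousso, Phys. Rev. Lett. 90 (2003) 121302.

[17] R. Penrose, Phys. Rev. Lett. 14 (1965) 57.
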